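\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\P{\mathcal P}
\def\N{\mathcal N}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Fractional monodromy without symmetry]{Fractional Hamiltonian Monodromy without Symmetry and the Gauss-Manin Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fractional Hamiltonian monodromy is known to exist for integrable systems with two degrees of freedom and a global circle action. We show that no symmetry is needed. For a proper real-analytic integrable system with connected fibers, with any number $n$ of degrees of freedom and arbitrarily degenerate singularities, it exists along every generic loop. It defines a representation in $SL(n,\Q)$ of the fundamental group of the complement of a set of codimension at least two, and every matrix of $SL(n,\Q)$ occurs. The crossing of a wall of critical values is given exactly, modulo vanishing cycles, by the Gauss-Manin connection along a complex semi-circle. We also give a necessary and sufficient condition when the fibers are disconnected.
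\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be the energy-momentum map of an integrable system with $n$ degrees of freedom. When $F$ is proper, its regular fibers are unions of $n$-tori, and carrying the cycles of a torus around a loop of regular values produces an integer matrix. This Hamiltonian monodromy obstructs the existence of global action variables \cite{Dui}. Nekhoroshev, Sadovski\'i and Zhilinski\'i discovered that the loop may also cross certain lines of critical values \cite{NSZ}. Only a subgroup of finite index of the cycles survives the crossing, and the matrix acquires rational entries. One then speaks of fractional monodromy.

Their example, the $1:-2$ resonance, was studied analytically in \cite{ECS}, and the $m_1:-m_2$ resonances were treated in \cite{Nek,SMPJJ,SD}. Sugny, Marde\v si\'c, Pelletier, Jebrane and Jauslin \cite{SMPJJ} found a complex interpretation. For a family of resonant polynomial Hamiltonians, they reduce by the circle action and replace the crossing by a complex semi-circle. The fraction $1/m_1m_2$ is then obtained from the Gauss-Manin monodromy of the reduced curve, in the limit where the radius of the semi-circle tends to zero. They ask how this extends to other singularities. For the complex approach to integer monodromy, see \cite{Aud} and the recent paper \cite{EGMS}.

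On the real side, the works \cite{Gia,BEL,Ton,EB} led to a homological definition of the crossing. The most general existence result known to us is due to Martynchuk and Efstathiou \cite{ME}. It concerns two degrees of freedom and assumes a global circle action without fixed points over the loop. The monodromy matrix is then unipotent and is given by the Euler number of a Seifert fibration. The survey \cite{MBE} poses the problem of finding geometric conditions under which fractional monodromy exists in general.

In this paper we remove the symmetry, the restriction to two degrees of freedom and all conditions on the type of the singularities. Our main result, Proposition \ref{main}, states that every proper real-analytic integrable system with connected fibers has fractional monodromy along every generic loop. The matrix depends only on the homotopy class of the loop in the complement of a set of codimension at least two. It has determinant one, and there is no other constraint (Proposition \ref{real}). We then extend the complex interpretation of \cite{SMPJJ} to all these systems, with no limit on the radius to be taken (Proposition \ref{gm} and Corollary \ref{cor}). Modulo vanishing cycles, the crossing is the Gauss-Manin transport along a semi-circle. If the singular fiber has only real branches, as in the resonant systems, it suffices to divide by the image of the Gauss-Manin monodromy minus the identity. An example shows that this last refinement can fail when some branch is not real.

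Existence along a path requires only that the fibers over this path be connected. In that statement neither connectedness nor analyticity can be dropped, and we give a counterexample for each. For disconnected fibers we obtain a necessary and sufficient condition (Proposition \ref{tree}), which takes a geometric form when the fibers branch like a tree.

Our local analysis follows the decomposition into atoms of Fomenko and Zieschang \cite{BF}. For $n=2$ and non-degenerate singularities, the existence statement could be assembled from their Seifert structures and from \cite{ME}. Near degenerate singularities of corank one, Zung \cite{Zun} constructed torus actions under mild conditions; see also \cite{Kud}. We borrow his idea of following the short cycles near a singular orbit, but we do not construct an action. We show instead that the periods of these cycles are meromorphic in a root of the energy. When the energy changes sign, this root can be taken of odd order, which forces the cycles to match across the whole singular fiber.

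Section \ref{sreal} contains the real approach and Sec. \ref{scomplex} the complex one. Open questions are collected in Sec. \ref{sconc}. Appendix \ref{areal} constructs systems with prescribed monodromy, and Appendix \ref{acounter} gives the two counterexamples.

\section{The real approach}\label{sreal}

Throughout, $n\geq2$, $(M,\omega)$ is a real-analytic symplectic manifold of dimension $2n$, and $B$ is an open subset of $\R^n$. The map $F:M\to B$ is proper and analytic, and its components Poisson commute and are independent almost everywhere. The orientations of $M$ and $B$ orient the regular fibers. Homology and cohomology have rational coefficients unless otherwise stated.

\subsection{The curled torus}\label{scurl}

We begin with a model of the classical crossing. Let $(z,\theta,J)$ be coordinates on $\C\times T^*T^{n-1}$, with $\theta\in\R^{n-1}/\Z^{n-1}$. For $q\geq1$, let $M_q$ be the quotient by the free action of $\Z/q\Z$ generated by $(z,\theta_1)\mapsto(e^{2i\pi/q}z,\theta_1+1/q)$. We set $F=(J,H)$ with
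\[
H=\tfrac14-|z^q-\tfrac12|^2 ,
\]
and restrict to $|H|<1/4$. The fibers are connected, and they are regular for $H\neq0$.

Let $b_i$ be the circle described by $\theta_i$. For $H>0$, the level curve in the $z$-plane consists of $q$ ovals, and we call $a_+$ the class of one of them. For $H<0$ it is a single curve around the origin. Following it from $z$ to $e^{2i\pi/q}z$ while $\theta_1$ increases by $1/q$ gives a cycle $a_-$. The families $(b_1,\dots,b_{n-1},a_\pm)$ are integral bases. The cycle $qa_--b_1$ is the whole curve, which is homologous to the sum of the ovals through the intermediate levels. The crossing is therefore
\begin{equation}\label{Eq}
b_i\mapsto b_i,\qquad a_-\mapsto a_++\tfrac1q\,b_1 .
\end{equation}
We denote this matrix by $\mathsf E_q$.

\subsection{Fractional Hamiltonian Monodromy}

An analytic immersion $\gamma:[0,1]\to B$ is \emph{admissible} if its end points are regular values and
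\[
\R\gamma'(t)+\im dF_x=\R^n\quad\text{whenever }F(x)=\gamma(t).
\]
By the transversality theorem, every path with regular end points can be approximated by admissible ones. For an admissible path,
\[
X_\gamma=\{(t,x):F(x)=\gamma(t)\}
\]
is a compact oriented manifold of dimension $n+1$. The next definition is the rational form of the one in \cite{EB,Ton,ME}.

\begin{definition}
Let $X$ be a component of $X_\gamma$ bounded by one torus $T_0$ over $t=0$ and one torus $T_1$ over $t=1$. The \emph{transport exists} along $X$ if $H_1(T_0)$ and $H_1(T_1)$ inject into $H_1(X)$ with the same image. The resulting isomorphism is denoted $\P_\gamma:H_1(T_0)\to H_1(T_1)$. When $\gamma$ is a loop and $T_0$, $T_1$ are the same torus of $M$, it is the \emph{fractional monodromy} along $\gamma$.
\end{definition}

Let $\Sigma\subset B$ be the set of values $c$ for which no vector $v$ satisfies $\R v+\im dF_x=\R^n$ at all $x\in F^{-1}(c)$. Admissible paths avoid $\Sigma$. For the resonant systems of \cite{SMPJJ}, $\Sigma$ is the origin.

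\begin{proposition}\label{main}
\emph{(a)} Let $\gamma$ be an admissible path over which the fibers of $F$ are non-empty and connected. Then the transport exists, and $\P_\gamma$ has determinant one in positively oriented integral bases.

\emph{(b)} The set $\Sigma$ is closed and lies in a subanalytic set of codimension at least two. If all fibers of $F$ are non-empty and connected, the local system $H_1(F^{-1}(c))$ extends from the regular values to $B\setminus\Sigma$, and $\P_\gamma$ is its holonomy. Fractional monodromy is thus a representation
\[
\pi_1(B\setminus\Sigma,c_0)\longrightarrow SL(n,\Q).
\]
\end{proposition}

\begin{proposition}\label{real}
Every matrix of $SL(n,\Q)$ is the fractional monodromy, along an admissible loop, of a proper analytic integrable system with connected fibers.
\end{proposition}

\begin{remark}
Over $\Z$, the transport is an isomorphism between two subgroups of finite index. In \cite{ME} these are required to coincide, as they do in the presence of a circle action. This cannot be asked in general, since a matrix with non-integer trace preserves no lattice.
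\end{remark}

Proposition \ref{real} is proved in Appendix \ref{areal}. For Proposition \ref{main} we need several lemmas. The first holds for any compact oriented manifold $X$ with boundary $T_1-T_0$.

\begin{lemma}\label{cup}
If $H_1(T_0)\to H_1(X)$ is injective, the transport exists and has determinant one. Moreover $H_1(T)\to H_1(X)$ is then injective for every $n$-torus $T\subset X$ homologous to $\pm T_0$.
\end{lemma}

\begin{proof}
Choose $u_1,\dots,u_n\in H^1(X)$ restricting to a positively oriented integral basis on $T_0$. Their product takes the value $1$ on $T_0$, hence the value $1$ on $T_1$ and $\pm1$ on $T$. They therefore restrict to a basis on $T$, and to a basis of determinant one on $T_1$.

Suppose that $u\in H^1(X)$ vanishes on $T_0$. The product of $u$ with any $n-1$ of the $u_i$ vanishes on $[T_0]=[T_1]$, so $u$ vanishes on $T_1$. The two restriction maps are thus surjective with the same kernel, and the lemma follows by duality.
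\end{proof}

\subsection{Local computation of the transport}\label{slocal}

The projection $X_\gamma\to[0,1]$ is proper and analytic, so it has finitely many critical values. Near one of them, $t_*$, we choose analytic coordinates on $B$ in which $\gamma(t)=(0,t-t_*)\in\R^{n-1}\times\R$, and we write $F=(J,H)$. Locally $X_\gamma$ is $J^{-1}(0)$, and $J$ is a submersion along this set. Let $f$ be the restriction of $H$ to it.

Let $\xi_1,\dots,\xi_n$ be the Hamiltonian vector fields of $J_1,\dots,J_{n-1},H$. On $J^{-1}(0)$, the first $n-1$ of them span the kernel of $\omega$ and generate a locally free action $\Phi$ of $\R^{n-1}$ which preserves $f$. The last one satisfies $\omega(\xi_n,\cdot)=df$. On a regular torus we denote by $\vartheta=(\vartheta_1,\dots,\vartheta_n)$ the coframe dual to the $\xi_i$. It is closed, and integrating it identifies the integral homology of the torus with the period lattice.

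Take $\epsilon_0$ so small that $0$ is the only critical value in $[-\epsilon_0,\epsilon_0]$ and that each component of $\{|f|\leq\epsilon_0\}$ contains exactly one component $G$ of $f^{-1}(0)$. Such a component $A$ is an \emph{atom} if $f$ is not constant on it. The set $A\setminus G$ is a union of collars, one for each boundary torus $T$, and we identify the homology of all the tori in a collar. The inclusion of $A_\epsilon=A\cap\{|f|\leq\epsilon\}$ in $A$ is a homotopy equivalence. Our aim is to compute
\[
R_A=\ker\Big(\bigoplus_{T\subset\partial A}H_1(T)\to H_1(A)\Big).
\]

Let $S\subset G$ be the set of points near which $f$ cannot be written as $\pm u^k$ with $u$ analytic and $du\neq0$. In a flow box of $\Phi$, $f$ is a non-constant analytic function of two transverse variables, and the curve defined by its square-free part has isolated singular points. The compact invariant set $S$ is therefore a finite union of compact orbits $O\simeq T^{n-1}$.

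We choose small disjoint closed tubular neighborhoods $N_O\to O$ and call $N$ their union. Their fibers $D_x$ are discs transverse to the orbits. The set $G\cap D_x$ consists of $x$ and of finitely many half-branches running from $x$ to $\partial D_x$, transversally to the concentric circles. There are three cases.
\begin{enumerate}
\item[(i)] $S$ is empty. Then $A$ is an interval bundle over $G$. Either it is a product, or it has a single boundary torus, which is a double cover of $G$. In the latter case $R_A$ is the $(-1)$-eigenspace of the covering involution.
\item[(ii)] Some orbit $O$ has no half-branch. Then $G=O$ and $A\setminus G$ is connected. There is a single boundary torus $T$. As $A_\epsilon\subset N_O\subset A$ for small $\epsilon$, the space $R_A$ is the kernel of $H_1(T)\to H_1(O)$.
\item[(iii)] In all other cases we say that $A$ is of \emph{saddle type}.
\end{enumerate}

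For the rest of this subsection $A$ is of saddle type. The components $E$ of $G\setminus\operatorname{int}N$ are compact hypersurfaces with non-empty boundary, which we call \emph{sheets}. Near a sheet we have locally $f=\pm u^k$, and $k$ is its \emph{multiplicity}. For small $\epsilon$, the set $P=A_\epsilon\setminus\operatorname{int}N$ is a disjoint union of interval bundles over the sheets. The ends of the intervals form a double cover of each sheet, whose components are its \emph{sides}. A sheet may have one side or two. The double cover is trivial over $\partial E$, because $\omega$ orients the circles $\partial D_x$.

Consider now a \emph{sector}, that is, a component of $D_x\setminus G$. A small non-zero level of $f$ of the appropriate sign meets $\partial D_x$ transversally at exactly two points of the sector. It contains no circle, since a circle would enclose a critical point of $f$ outside $G$. It is therefore a single arc, on which $\vartheta_n$ does not vanish. It follows that each component $Q$ of $\partial A_\epsilon\cap N_O$ is a product $\tilde O\times[0,1]$, where $\tilde O$ is a finite cover of $O$. We call $Q$ a \emph{corner}. Every boundary torus of $A_\epsilon$ is a union of corners and sides.

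\begin{lemma}\label{cyc}
The corners and sides of a boundary torus $T$ alternate in a single cyclic sequence. The fundamental group of each of them maps isomorphically onto the same primitive subgroup of rank $n-1$ of $H_1(T;\Z)$.
\end{lemma}

\begin{proof}
We first show that $\pi_1(Q)\to\pi_1(T)$ is injective. Let $\lambda$ be a non-zero element of $\pi_1(\tilde O)\subset\pi_1(O)\subset\R^{n-1}$. The corners at the levels between $0$ and $\pm\epsilon$ form a continuous family, so we may work at a level as small as we like.

Take a point $y$ very close to $x$ in a sector belonging to $Q$. There is $\lambda'$ close to $\lambda$ such that the path $s\mapsto\Phi_{s\lambda'}(y)$, $0\leq s\leq1$, stays in $N_O$ and ends in $D_x$. Since $\lambda\in\pi_1(\tilde O)$, it ends on the level arc through $y$. Closing it by a segment $\beta$ of this arc gives a loop representing $\lambda$, with period
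\[
(\lambda',0)+\int_\beta\vartheta .
\]
If $\beta$ is not a point, the last coordinate is non-zero. If $\beta$ is a point, the period is $(\lambda',0)\neq0$. In both cases the loop is non-trivial in the torus.

The core $\tilde O\times\{1/2\}$ of $Q$ thus has a non-zero class in $H_{n-1}(T;\Z)=\Lambda^{n-1}H_1(T;\Z)$. It does not separate $T$, so some loop crosses it exactly once and its class is primitive. Hence $\pi_1(Q)$ is exactly the kernel of the intersection number $w_Q:H_1(T;\Z)\to\Z$ with the core. Any other corner $Q'$ of $T$ is disjoint from $Q$, so $\pi_1(Q')\subset\ker w_Q$. All corners therefore have the same group, and $w_{Q'}=\pm w_Q$.

The group of a side also maps into $\ker w_Q$. It maps onto it because its boundary components do. It injects by van Kampen's theorem, since all the separating tori are $\pi_1$-injective in $T$.

Finally, consider the connected graph whose vertices are the sides of $T$ and whose edges are its corners. It contains a cycle, because the cores do not separate. Every simple cycle contains all the edges, because $w_{Q'}=\pm w_Q$. The graph is therefore a circle.
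\end{proof}

Let $K_T\subset H_1(T)$ be the hyperplane spanned by this subgroup. For a side $W\subset T$, exchanging the two ends of the intervals maps $W$ onto a side $W'\subset T'$, with $W'=W$ for a one-sided sheet. This gives an isomorphism
\[
h_W:K_T\to K_{T'}
\]
which preserves the integral lattices. A \emph{chain} is a composition of such maps. Since $A\setminus S$ is connected, any two boundary tori are linked by a chain. The atom is \emph{untwisted} if every chain from a space $K_T$ to itself is the identity.

\begin{lemma}\label{rel}
The space $R_A$ is spanned by the elements $\kappa-h_W\kappa$ and by at most one further element $\sum_Ta_T$, in which $a_T\in H_1(T)\setminus K_T$ for every $T$. This element is present if and only if the $K_T$ can be oriented so that $h_W$ preserves orientation for every two-sided sheet. In particular it is present if $A$ is untwisted.
\end{lemma}

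\begin{proof}
Let $A'=N\cup P$. Since $A_\epsilon\subset A'\subset A$, we may compute $R_A$ in $A'$. Let $\mathsf G$ be the graph with a vertex for each component of $N$ or $P$ and an edge for each component of $N\cap P$. The Mayer-Vietoris sequence gives
\begin{equation}\label{mv}
0\to K_A\to H_1(A')\to H_1(\mathsf G)\to0,
\end{equation}
where $K_A$ is obtained from the spaces $H_1(O)$ and $H_1(E)$ by identifying them along the components of the $\partial E$.

By Lemma \ref{cyc}, each corner identifies some $K_T$ with some $H_1(O)$. Each side $W$ maps some $K_T$ onto $H_1(E)$, with kernel zero if $E$ is two-sided and $(1-h_W)K_T$ if it is one-sided. An adjacent corner and side share a boundary component, so they induce the same map $K_T\to K_A$. We obtain a surjection $\bigoplus K_T\to K_A$ which kills the span $I$ of the elements $\kappa-h_W\kappa$. Conversely, two consecutive sectors of a disc $D_x$ are separated by a half-branch, so the identifications of $H_1(O)$ given by two corners differ by a chain. The maps from $H_1(O)$ and $H_1(E)$ to $(\bigoplus K_T)/I$ are thus well defined and compatible. They give an inverse, and $K_A=(\bigoplus K_T)/I$.

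Orient each $K_T$. Together with the boundary orientation of $T$, this fixes a generator of $H_1(T)/K_T$. Its image $z_T\in H_1(\mathsf G)$ is the closed walk which follows the cyclic sequence of $T$. By \eqref{mv} and the snake lemma, $R_A$ contains $I$, and $R_A/I$ is the space of relations $\sum c_Tz_T=0$.

Each side has two boundary components. A one-sided sheet therefore has connected boundary, is a terminal vertex of $\mathsf G$, and contributes nothing to $z_T$. A two-sided sheet is traversed once by each of its sides $W\subset T$ and $W'\subset T'$. These sides have opposite boundary orientations. They traverse the sheet in opposite directions exactly when $h_W$ preserves orientation. The relations are thus the solutions of the equations $c_T=c_{T'}$ or $c_T=-c_{T'}$, one for each two-sided sheet, according as $h_W$ preserves or reverses orientation. Any two tori are linked through two-sided sheets. Hence the solution space has dimension at most one, and a non-zero solution has no zero entry. Such a solution exists exactly under the stated condition.
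\end{proof}

It remains to decide whether $A$ is untwisted. This is where analyticity plays its essential role.

\begin{lemma}\label{odd}
An atom of saddle type on which $f$ takes both signs is untwisted.
\end{lemma}

\begin{proof}
For $\kappa\in K_T$, let $p_\kappa(t)=\oint_\kappa\vartheta\in\R^n$ be its period at level $t$ in the collar of $T$. The function $p_\kappa$ determines $\kappa$.

Let $W\subset T$ be a side of a sheet of multiplicity $k$. Pulling the interval bundle back to $W$, we get a product $W\times[-\delta,\delta]$ whose second coordinate is an analytic function $u$ with $f=\varsigma u^k$, $\varsigma=\pm1$. The side $W$ is $u=\delta$ and the opposite side is $u=-\delta$. The period $\Psi(s)$ of $\kappa$ on the level $u=s$ satisfies
\begin{equation}\label{psi}
\Psi(s)=p_\kappa(\varsigma s^k)\ \text{ for }s>0,\qquad
\Psi(s)=p_{h_W\kappa}(\varsigma s^k)\ \text{ for }s<0 .
\end{equation}

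We claim that $\Psi$ is meromorphic at $s=0$. Choose locally an analytic vector field $\eta$ with $\omega(\eta,\cdot)=du$. Then $(\xi_1,\dots,\xi_{n-1},\eta)$ is a frame of the levels of $u$, including $u=0$, and
\[
\xi_n=\varsigma ku^{k-1}\eta+\sum_{i<n}\mu_i\xi_i
\]
with analytic $\mu_i$. Inverting this relation shows that $u^{k-1}\vartheta$ is an analytic family of closed forms on the levels of $u$. Thus $s^{k-1}\Psi(s)$ is analytic, as claimed.

Since $A\setminus S$ is connected and $f$ takes both signs, some sheet has odd multiplicity $l$. Let $T_*$ be a torus containing one of its sides. For $\kappa\in K_{T_*}$ the claim gives
\begin{equation}\label{root}
p_\kappa(t)=\phi(t^{1/l}),
\end{equation}
where $\phi$ is a meromorphic germ and $t^{1/l}$ is the real root.

Suppose now that a class $\kappa$ in any $K_T$ satisfies \eqref{root}, and let $W$ be any side in $T$. With the notation of \eqref{psi}, we have
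\[
\Psi(w^l)=\phi(\varsigma w^k)
\]
for small $w>0$. Both members are meromorphic in $w$, so the identity also holds for $w<0$. As $l$ is odd, $s=w^l$ is then negative and $\varsigma w^k=(\varsigma s^k)^{1/l}$. By \eqref{psi}, $h_W\kappa$ satisfies \eqref{root} with the same germ $\phi$.

A chain from $K_{T_*}$ to itself therefore preserves $p_\kappa$, and it is the identity. The same holds for the other tori, which are linked to $T_*$.
\end{proof}

\subsection{Systems with connected fibers}

Let $X$ be a component of $X_\gamma$ bounded by $T_0$ and $T_1$. Cut it along finitely many regular levels so that, up to collars, every piece is an atom. A piece without critical points counts as a product atom. Let $\mathcal T$ be the set formed by $T_0$, $T_1$ and the cutting tori. By Mayer-Vietoris, the kernel of $\bigoplus_AH_1(A)\to H_1(X)$ is spanned by the differences of the two images of the classes of the cutting tori. Hence
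\begin{equation}\label{glue}
\ker\Big(\bigoplus_{T\in\mathcal T}H_1(T)\to H_1(X)\Big)=\sum_AR_A .
\end{equation}

\begin{proof}[Proof of Proposition \ref{main}]
(a) Since the fibers are connected, the atoms form a linear sequence. Each has exactly two boundary tori $T_\pm$, with $\pm f>0$ on $T_\pm$. It is therefore a product or of saddle type, and in the second case it is untwisted by Lemma \ref{odd}. All chains then give the same isomorphism $h:K_{T_-}\to K_{T_+}$. By Lemma \ref{rel}, $R_A$ is spanned by the $\kappa-h\kappa$ and by an element $a_{T_-}+a_{T_+}$. So two classes of $T_-$ and $T_+$ are homologous in $A$ exactly when they correspond under the isomorphism
\[
\kappa\mapsto h\kappa,\qquad a_{T_-}\mapsto-a_{T_+}.
\]
By \eqref{glue} the transport exists and is the composition of these isomorphisms. Its determinant is given by Lemma \ref{cup}.

(b) The set $\Sigma$ is closed because $F$ is proper. A proper analytic map admits subanalytic stratifications of its source and target such that each stratum of the source submerses onto a stratum of the target \cite[Part I, 1.7]{GM}. If $c$ lies in a stratum, then $\im dF_x$ contains the tangent space of that stratum for all $x\in F^{-1}(c)$. Hence $\Sigma$ lies in the strata of codimension at least two.

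Let $c\notin\Sigma$. Choose affine coordinates $(j,h)$ centered at $c$ in which the vector $v$ of the definition of $\Sigma$ is vertical, and write $F=(J,H)$. Then $J$ is a submersion near $F^{-1}(c)$, and the critical values of $H$ on $J^{-1}(0)$ are isolated. There are thus arbitrarily small boxes $U=U'\times[-\epsilon,\epsilon]$, with $U'$ a ball, such that $J$ is a submersion on $F^{-1}(U)$ and $U'\times\{\pm\epsilon\}$ consists of regular values. By Ehresmann's theorem, $J:F^{-1}(U)\to U'$ is a trivial fibration. Each of its fibers $X_j$ therefore has the homology of $F^{-1}(U)$.

Let $(j,h)\in U$ be a regular value. Apply (a) to the whole vertical segment through it, and to the part from $(j,h)$ to $(j,\epsilon)$. We find that $H_1(F^{-1}(j,h))$ injects into $H_1(X_j)=H_1(F^{-1}(U))$, with the same image as $H_1(F^{-1}(j,\epsilon))$. This image $L(U)$ does not depend on $j$.

If a box $U_1$ is contained in $U$, the inclusion induces an isomorphism $L(U_1)\to L(U)$, as one sees by choosing a regular value in $U_1$. The spaces $L(U)$ thus define a local system on $B\setminus\Sigma$. For an admissible path in $U$, the map $X_\gamma\to F^{-1}(U)$ shows that $\P_\gamma$ is the identification through $L(U)$. Every admissible path can be cut at regular values into such paths, which ends the proof.
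\end{proof}

\begin{remark}
The map $h$ preserves the integral lattices and the determinant is one. In suitable integral bases, each crossing is therefore a shear $b_i\mapsto b_i$, $a_-\mapsto a_++\sum r_ib_i$ with $r_i\in\Q$, as in \eqref{Eq}. Without a global symmetry the hyperplane $K_T$ changes from one wall to the next. This is why the product need not be unipotent.
\end{remark}

\subsection{Generalization to disconnected fibers}

We keep $X$ and its decomposition, and we no longer assume that the intermediate fibers are connected. The Reeb graph of $X$ has a vertex for each atom and an edge for each cutting torus. When it is a tree, we call \emph{route} the sequence of atoms leading from $T_0$ to $T_1$. A \emph{branch} is a component $Z$ of the closure of the rest of $X$. It is attached along a single torus $\partial Z$ to an atom of the route. That atom has at least three boundary tori and so is of saddle type.

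\begin{proposition}\label{tree}
\emph{(a)} The transport exists along $X$ if and only if $H_1(T_0)\cap\sum_AR_A=0$, where the spaces $R_A$ are given by cases \emph{(i)}, \emph{(ii)} and Lemma \ref{rel}.

\emph{(b)} If the Reeb graph is a tree, the transport exists if and only if every atom of saddle type on the route is untwisted and $K_{\partial Z}\to H_1(Z)$ is injective for every branch $Z$.
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{glue} and Lemma \ref{cup}.

For (b), assume first that the transport exists. Let $A$ be an atom of saddle type on the route, entered through $T$. This torus is homologous to $\pm T_0$, so $K_T$ injects into $H_1(X)$ by Lemma \ref{cup}. Chains do not change classes in $H_1(X)$. Hence $A$ is untwisted, and $K_{\partial Z}$ injects into $H_1(X)$ for every branch attached to $A$.

Conversely, assume the two conditions. We extend an arbitrary class of $H^1(T_0)$ along the route. There is nothing to do at a product atom. Let $A$ be of saddle type, entered through $T$ and left through $T'$, and let $u_T\in H^1(T)$ be given. Since $A$ is untwisted, the restriction of $u_T$ to $K_T$ determines a linear form on $K_{T'}$ and on each $K_{\partial Z}$. By hypothesis the latter extends to a class $u_Z\in H^1(Z)$. Since $a_{T'}\notin K_{T'}$, we can extend the former to $u_{T'}\in H^1(T')$ in such a way that the family $(u_T,u_{T'},u_Z)$ vanishes on the further element of Lemma \ref{rel}. This family vanishes on $R_A$, so it comes from $H^1(A)$.

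By Mayer-Vietoris the classes so obtained glue to a class on $X$. Thus $H^1(X)\to H^1(T_0)$ is surjective, and Lemma \ref{cup} applies.
\end{proof}

For $n=2$, the condition on a branch says that the slope of $\partial Z$ which bounds in $Z$ is not that of the singular orbits of the atom. Appendix \ref{acounter} shows that both obstructions in (b) occur in integrable systems, the twisting being realized there by a smooth one.

\section{Extension to the complex domain}\label{scomplex}

\subsection{Idea of the method}

Without a circle action there is no reduced Riemann surface. We use instead the complex fibers themselves, inside a small neighborhood of the real singular fiber. A real cycle carried along a semi-circle is in general no longer real. We show that it differs from the transported real cycle by a vanishing cycle. We then use complex conjugation to locate this difference more precisely.

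\subsection{The complex tube}

Let $A$ be any atom. By Grauert's theorem \cite{Gra}, its interior embeds analytically in some $\R^m$. It then has a complexification $A^\C\subset\C^m$ which is stable under the conjugation $\sigma$. Near $G$, this is the complex level $J=0$ of the complexified phase space. After shrinking $A^\C$, we may assume that it retracts onto its real part and that $f$ extends holomorphically, with $f\circ\sigma=\bar f$.

Let $\rho$ be the squared norm of the imaginary part. The functions $\rho$ and $f$ vanish together only on $G$. For $0<\epsilon\ll r\ll1$, the conditions
\[
\rho<r,\qquad|f|<\epsilon
\]
thus define, near $G$, a relatively compact $\sigma$-invariant neighborhood $\N$ of $G$. Its real part is $A^\circ=A\cap\{|f|<\epsilon\}$. We put $\N^*=\N\setminus f^{-1}(0)$.

For generic $r$ and small $\epsilon$, the map $f:\N^*\to\{0<|t|<\epsilon\}$ is a locally trivial fibration. This is the Milnor-L\^e fibration \cite{Le}, and we recall the argument. By \cite{Hir}, $f^{-1}(0)$ has a stratification such that every limit of tangent spaces to nearby fibers contains the tangent space of the stratum at the limit point. If $r$ is a regular value of $\rho$ on each stratum, the nearby fibers are transverse to $\rho=r$, and Ehresmann's theorem applies.

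Fix any radius $t_0\in(0,\epsilon)$. Let $Y_\pm$ be the fibers over $\pm t_0$, and let $T_\pm\subset Y_\pm$ be their real parts, which are now allowed to be unions of tori. The Gauss-Manin connection gives a map
\[
\mathsf U:H_1(Y_-)\to H_1(Y_+)
\]
along the upper semi-circle, and the monodromy $\mathsf M$ of $H_1(Y_+)$ along the full circle. The space of \emph{vanishing cycles} is
\[
V=\ker\big(H_1(Y_+)\to H_1(\N)\big).
\]
It contains $\im(\mathsf M-1)$.

\begin{definition}
The atom has \emph{real branches} if, at every point of $G$, each irreducible component of the germ of the complex hypersurface $f=0$ is invariant under $\sigma$.
\end{definition}

This condition is automatic outside $S$. At a point of $S$ it concerns the plane curve $f=0$ in a transverse analytic disc.

\subsection{Computation of fractional monodromy from the Gauss-Manin monodromy}

\begin{proposition}\label{gm}
Let $\alpha_-\in H_1(T_-)$ and $\alpha_+\in H_1(T_+)$.

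\emph{(a)} These classes are homologous in $A$ if and only if $\mathsf U\alpha_--\alpha_+\in V$.

\emph{(b)} If $A$ has real branches, they are homologous in $A$ if and only if $\mathsf U\alpha_--\alpha_+\in\im(\mathsf M-1)$.
\end{proposition}

\begin{proof}
The classes $\alpha_-$ and $\mathsf U\alpha_-$ have the same image in $H_1(\N^*)$. Hence the image $d$ of $\mathsf U\alpha_--\alpha_+$ in $H_1(\N^*)$ is represented by the real cycle $\alpha_--\alpha_+$. The inclusion $A^\circ\subset\N$ followed by the retraction onto the interior of $A$ is a homotopy equivalence. So $H_1(A^\circ)\to H_1(\N)$ is injective, which proves (a).

For (b), one implication follows from (a). Suppose that $\alpha_--\alpha_+$ bounds in $A^\circ$. Remove from $\N$ the irreducible components of $f^{-1}(0)$ which do not meet $G$. The resulting manifold contains $A^\circ$, so $d$ vanishes in it. Putting a bounding $2$-chain in general position, we obtain
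\[
d=\sum_Cc_C\,\mu_C .
\]
Here $C$ runs over the components which meet $G$, and $\mu_C$ is the boundary of a small holomorphic disc transverse to $C$ at a generic point.

Each such $C$ contains a local branch at a point of $G$. That branch is invariant under $\sigma$, so $\sigma C=C$. Since $\sigma$ is antiholomorphic, $\sigma_*\mu_C=-\mu_C$, and thus $\sigma_*d=-d$. But $d$ is represented by a real cycle, so $\sigma_*d=d$. Hence $d=0$. We conclude with the Wang exact sequence
\[
H_1(Y_+)\xrightarrow{\ \mathsf M-1\ }H_1(Y_+)\longrightarrow H_1(\N^*). \qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
Suppose that the fibers over the path are non-empty and connected, and let $\P$ be the transport across $A$. Then $H_1(T_+)$ injects into $H_1(Y_+)/V$, and
\[
\P\alpha\equiv\mathsf U\alpha\pmod V\qquad\text{for all }\alpha\in H_1(T_-).
\]
These two facts determine $\P$. If $A$ has real branches, they remain true with $\im(\mathsf M-1)$ in place of $V$.
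\end{corollary}

\begin{proof}
Combine Propositions \ref{main} and \ref{gm}, taking $\alpha_-=0$ for the injectivity.
\end{proof}

The fractional monodromy along any admissible loop is therefore obtained by bypassing each critical value along a semi-circle and discarding the vanishing part of the result. Proposition \ref{gm} itself does not require connected fibers. It also describes the crossing of walls where a torus splits, as in bidromy \cite{SZ}.

\subsection{Resonances and non-real branches}

Non-degenerate hyperbolic orbits have real branches. So do the walls of the resonant systems of \cite{SMPJJ}. Indeed, in a transverse coordinate $z$, the lowest-order term of the energy there is a non-degenerate saddle or a non-zero multiple of $\operatorname{Im}z^q$, and it defines distinct real lines. The same holds for the model of Sec. \ref{scurl}, where Corollary \ref{cor} reads
\[
\mathsf Ua_--a_+\equiv\tfrac1q\,b_1\pmod{\im(\mathsf M-1)}.
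\]
The left-hand side plays the role of the cycle $\delta_0$ of \cite{SMPJJ}. The limit $2\pi/q$ of the rotation integral computed there is replaced by an identity between homology classes, valid at every small radius.

The hypothesis of Proposition \ref{gm}(b) cannot be omitted. On $\C\times T^*T^{n-1}$, take $F=(J,H)$ with
\[
H=z\bar z\,(z+\bar z-z\bar z).
\]
The zero level is the circle $|z-1|=1$, and the nearby levels are single curves. For $H<0$ the curve $a_-$ surrounds $z=0$, while for $H>0$ the curve does not. In the complexification, $z$ and $\bar z$ become independent coordinates and $dz/z$ is a closed holomorphic form on $\N^*$. Its integral vanishes on $H_1(T_+)$ and on $\im(\mathsf M-1)$, but equals $2i\pi$ on $\mathsf Ua_-$. Hence $\mathsf Ua_-$ is not congruent to any real cycle modulo $\im(\mathsf M-1)$.

\section{Conclusion}\label{sconc}

Fractional monodromy exists for every proper analytic integrable system with connected fibers. It can be any element of $SL(n,\Q)$, and it is computed exactly by the Gauss-Manin connection.

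Two questions remain open here. In the smooth counterexample of Appendix \ref{acounter}, the fibers are connected over the path but not over a neighborhood of it. We do not know whether Proposition \ref{main} holds for $C^\infty$ systems whose fibers are connected over an open set. We have also not treated the quantum problem. It would be interesting to read the representation of Proposition \ref{main} from the joint spectrum when there is no global quantum number.

\appendix
\section{Geometric construction of a prescribed monodromy}\label{areal}

\begin{proof}[Proof of Proposition \ref{real}]
Let $\mathsf A\in SL(n,\Q)$. It is a product of elementary matrices $1+re_{ij}$ with $r\in\Q$. Each of these is the product of an integer elementary matrix and a positive power of a conjugate of some $\mathsf E_q$ under $SL(n,\Z)$. Up to a change of integral basis, we may therefore write
\[
\mathsf A=\mathsf S_s\mathsf E_{q_s}\cdots\mathsf S_1\mathsf E_{q_1},\qquad\mathsf S_i\in SL(n,\Z),\quad s\geq1.
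\]

In the base of each model $M_{q_i}$ of Sec. \ref{scurl}, take the segment $J=0$, $|H|\leq1/8$. Near its two ends, choose analytic action-angle coordinates adapted to the bases $(b_1,\dots,b_{n-1},a_\pm)$. They identify the system locally with $\R^n\times T^n\to\R^n$. We take the index $i$ modulo $s$. At the initial end of segment $i+1$, compose these coordinates with a linear symplectic automorphism of $\R^n\times T^n$, chosen so that the change of basis from the final end of segment $i$ is $\mathsf S_i$.

In the space of actions, join the final germ of segment $i$ to the initial germ of segment $i+1$ by a smooth immersed arc. Extend it to an immersion of a thin tube. Pull back to this tube the analytic structure of $\R^n$ and the fibration $\R^n\times T^n$.

Now glue these tubes to thin neighborhoods of the segments, along their overlapping ends. The transition maps are analytic and symplectic. We obtain an analytic symplectic manifold $M$ and a proper analytic map with connected fibers onto an $n$-manifold $B$, which is a tubular neighborhood of a circle. The regular fibers are Lagrangian. The circle is transverse to the map, and the monodromy along it is $\mathsf A$ by \eqref{Eq}.

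An orientation of the fibers is equivalent to an orientation of the base. Since $\det\mathsf A=1$, the manifold $B$ is orientable, hence diffeomorphic to $S^1\times\R^{n-1}$ and to an open subset of $\R^n$. Diffeomorphic analytic manifolds are analytically diffeomorphic \cite{Gra}, so we may take $B\subset\R^n$. Finally we replace the circle by a nearby analytic loop with the same regular base point.
\end{proof}

\section{Two counterexamples}\label{acounter}

We take $n=2$. Products with $T^*S^1$ give examples for larger $n$. Both constructions use the function
\[
g_0(z)=y^2-x^2+x^4,\qquad z=x+iy,
\]
whose zero set is a figure eight.

\subsection{Disconnected fibers}

On $\C\times T^*S^1$, let $J$ be the momentum of the second factor and $H=g_0(z)$. Consider the path $(J,H)=(t,-t)$, $|t|\leq1/8$. Let $B$ be a neighborhood of it so thin that $J\geq1/16$ implies $H<0$.

Over $H<0$ the system has two components, one for each lobe. On the left one, discard $J>1/16$ and collapse the orbits of $J$ at $J=1/16$. This is a symplectic cut \cite{Ler}. It gives a proper analytic system, for which the path is admissible and both end fibers are single tori. The orbit of $J$ now bounds a disc in $X_\gamma$, so the transport does not exist.

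\subsection{A smooth system}

It was observed in \cite{ME} that a Seifert manifold with non-orientable base obstructs the transport. We show that such a manifold can occur over a path with connected fibers.

Put $z=\frac12+\zeta^2$ with $\zeta\in\C^*$, and give $\C^*$ the area form pulled back from the $z$-plane. Let $(\theta,g)$ be canonical coordinates on $T^*S^1$. We divide $\C^*\times T^*S^1$ by the free symplectic involution $(\zeta,\theta,g)\mapsto(-\zeta,-\theta,-g)$. The functions
\[
J=g\operatorname{Im}\zeta-g_0(z)\qquad\text{and}\qquad g^2
\]
descend to the quotient and commute. Together they define a map which is proper over a neighborhood of the origin.

In the $\zeta$-plane, the figure eight lifts to a large loop, which covers the right lobe twice, with two small loops attached at the nodes $\zeta=\pm i/\sqrt2$. At the nodes $\partial J/\partial g=\pm1/\sqrt2$. Hence $J$ is a submersion near the fiber over the origin, and the critical values of $(J,g)$ near the origin form two curves $J=\pm g/\sqrt2+O(g^2)$.

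For $J=0$ and small $g>0$, the curve $g_0=g\operatorname{Im}\zeta$ resolves the two nodes in opposite ways. One small loop merges with the large loop and the other separates from it, which leaves two circles. For small $\delta$, the region $4J^2<g^2<\delta$ of the quotient is therefore fibered by pairs of tori over a simply connected base. It has two components, and we call one of them $\Omega$. On $\{g^2<\delta\}$ we set
\[
H=\pm\exp\big(-1/|g^2-4J^2|\big),
\]
with the minus sign on $\Omega$, the plus sign elsewhere, and $H=0$ where $g^2=4J^2$. This function is smooth, commutes with $J$, and is independent of $J$ almost everywhere. The map $F=(J,H)$ is proper over a small neighborhood of the origin.

The short path $t\mapsto(0,t)$ is transverse to $F$. Its fibers are single tori for $t\neq0$, and the fiber over $t=0$ is connected. Let $b$ be the circle described by $\theta$. Moving it in $\{g=0\}$ along the large loop from $\zeta$ to $-\zeta$ brings it back with the opposite orientation. Hence $b=0$ in $H_1(X_\gamma)$, although $b\neq0$ on the end tori. The transport does not exist, and Proposition \ref{main}(a) is false for $C^\infty$ systems.

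The same computation shows that the analytic system $(J,g^2)$ has a twisted atom. The sign condition in Lemma \ref{odd} is therefore needed.

\end{document}
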